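\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\res}{\mathit{res}}
\newcommand{\ext}{\mathit{ext}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Invariant currents on limit sets and the range of validity\\ of Patterson's Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Patterson conjectured that the $p$-th cohomology of a convex cocompact group acting on $\R H^n$ is given by the invariant cocycles of degree $n-p$ supported on its limit set. Olbrich proved this for $p\ge\frac n2$. He left open whether in lower degrees every class is at least represented by such a cocycle. For trivial coefficients, and for a large class of finite-dimensional ones, we
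\begin{itemize}
\item show that the answer is negative in every degree $1\le p<\frac{n-1}2$,
\item show that it is positive for $p=\frac{n-1}2$, and compute the kernel,
\item prove the conjecture for limit sets of dimension less than $p$, and show that this bound is optimal.
\end{itemize}
We also obtain closed conformally flat manifolds on which not every de Rham class has a conformal harmonic representative in the sense of Branson and Gover.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The central result}

Let $X=\R H^n$, $G=SO(1,n)_0$ and $\rho=\frac{n-1}2$. Let $\Gamma\subset G$ be a nontrivial torsion-free convex cocompact subgroup which is not cocompact. It has a limit set $\Lambda\subset\partial X$ and a domain of discontinuity $\Omega$. The manifold $Y=\Gamma\backslash X$ is compactified by $B=\Gamma\backslash\Omega$, and $i:B\to\bar Y$ denotes the inclusion. We write $d_\Gamma$ for the Hausdorff dimension of $\Lambda$, which is also the exponent of convergence of the Poincar\'e series of $\Gamma$.

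Let $F$ be an irreducible finite-dimensional representation of $G$ with highest weight $(m_0,\dots,m_{[\rho]})$, and let $k(F)$ be the number of non-zero $m_j$. The BGG-resolution
$$0\to F\to\cC^0\xrightarrow{d}\cC^1\xrightarrow{d}\dots\xrightarrow{d}\cC^{n-1}\xrightarrow{d}F\to0$$
is formed by the distribution sections $\cC^q$ of certain homogeneous bundles $V(F,q)$ over $\partial X$. For $F=\C$ it is the complex of currents. Let $Z^q_F\subset\cC^q$ be the space of cocycles, and let $Z^q_{F,\Lambda}$ consist of the $\Gamma$-invariant cocycles supported on $\Lambda$. A Poisson transform turns these cocycles into closed and coclosed forms on $Y$. This defines a map
$$h:Z^{n-p}_{F,\Lambda}\longrightarrow H^p(\Gamma,F)\ .$$

Patterson \cite{Pa} conjectured that these two spaces are isomorphic. The central theorem of Olbrich \cite[Thm.~1.1]{Ol} presents $H^p(\Gamma,F)$ as a quotient of a larger space and shows that $h$ is bijective for $p\ge\frac n2$. For $F=\C$ and $p>\frac n2$ this goes back to Mazzeo and Phillips \cite{MP}; see also Lott \cite{Lo}. For $p<\frac n2$ one finds three results in \cite[Section 6]{Ol}: the inequality $\dim Z^{n-p}_{F,\Lambda}\ge\dim H^p(\Gamma,F)$, bijectivity if a certain Eisenstein series has no pole, and examples with $p=1$, $F=\C$ in which $h$ has a kernel. The question whether $h$ is always surjective is left open there.

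We answer this question, and we locate the point at which the conjecture breaks down.

\begin{theorem}\label{A}
Let $1\le p\le\rho$, and assume $m_p=0$ (for instance $F=\C$).
\begin{enumerate}
\item If $d_\Gamma<p$, then $h$ is bijective.
\item If $d_\Gamma\le p$, then $h$ is surjective.
\item If $p=\rho$, then for every $\Gamma$ there is an exact sequence
$$0\to H^{p-1}(B,F)/i^*H^{p-1}(\bar Y,F)\to Z^{n-p}_{F,\Lambda}\xrightarrow{h}H^p(\Gamma,F)\to0\ .$$
\item There is a group with $d_\Gamma=p$ and $\dim Z^{n-p}_{F,\Lambda}>\dim H^p(\Gamma,F)$.
\end{enumerate}
\end{theorem}

For example, if $n=3$ and $F=\C$, then the conjecture holds for $p=1$ precisely when $B$ is connected. Assertion 4 shows that the bound in Assertion 1 is optimal. The bound in Assertion 2 is optimal by the next theorem.

\begin{theorem}\label{B}
Let $1\le p<\rho$. Assume $k(F)\le n-p-2$ if $p\ge2$, and $k(F)\le n-4$ if $p=1$. Then for every $\ve>0$ there is a group $\Gamma$ with $p<d_\Gamma<p+\ve$ for which $h$ is not surjective. For $p=1$ it can be taken to be a Schottky group.
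\end{theorem}

Together with Olbrich's theorem this gives the exact range of degrees for trivial coefficients.

\begin{kor}
Let $F=\C$ and $1\le p\le n-1$. The map $h$ is surjective for all $\Gamma$ if and only if $p\ge\frac{n-1}2$. It is injective for all $\Gamma$ if and only if $p\ge\frac n2$.
\end{kor}

The hypothesis of Theorem \ref{B} holds whenever $m_p=0$, except for $(n,p)=(4,1)$, $F\ne\C$. It holds for every $F$ if $n\ge8$ and $p\le[\frac n2]-2$. We do not decide whether $h$ is always surjective for the remaining $F$, nor for $p=\rho$ and $m_p\neq0$. We also do not treat representations of $Spin(1,n)$ which do not descend to $G$.

\subsection{Conformal harmonic forms}

On a closed conformal manifold of even dimension $2\rho$, Branson and Gover \cite{BG} defined operators $Q_p$ on closed $p$-forms, $1\le p<\rho$. A closed form $\alpha$ is called conformal harmonic if $d^*Q_p\alpha=0$. They conjectured that for generic metrics every de Rham class contains such a form. This was recently proved by Chen, Kao and Lien \cite{CKL}. Our examples show that genericity is needed.

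\begin{kor}\label{C}
For all integers $1\le p<\rho$ there is a closed conformally flat manifold of dimension $2\rho$ with a de Rham class of degree $p$ which has no conformal harmonic representative.
\end{kor}

We know of no earlier example of this kind. Failure of uniqueness was known from an example of Singer (see the introduction of \cite{CKL}). His example is the boundary $B$ in our proof of Theorem \ref{A}.4 for $n=5$, $p=1$.

\subsection{The structure of the paper and related work}

Section \ref{prel} collects the results we quote and derives a criterion for non-surjectivity from a symmetry of $h$. The integrals over the unit tangent bundle used there are familiar from the study of resonant forms of geodesic flows; compare \cite{CDDP}. Section \ref{middle} treats the degree $p=\rho$.

In Section \ref{small} we show that the scattering matrix of Bunke and Olbrich \cite{BO} is positive along a complementary series, and we complete the proof of Theorem \ref{A}. Positivity of the scattering operator on functions was related to the position of its poles by Guillarmou and Qing \cite{GQ}. The idea of deducing surjectivity from positivity appears, for conformal harmonic forms, in Aubry and Guillarmou \cite[Prop.~1.4]{AG}.

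Section \ref{counter} contains the counterexamples. We enlarge a lattice of $SO(1,p)_0$ by the reflections in many small spheres. In the limit these act like a potential, whose strength we adjust until a period matrix degenerates. The mechanism is borrowed from the ``crushed ice'' problem \cite{RT,CM}. Corollary \ref{C} is proved in Section \ref{conf}.

\section{Currents, Poisson transforms and cohomology}\label{prel}

\subsection{Notation and quoted results}

From now on $1\le p\le\rho$. The sign $\doteq$ means equality up to a non-zero constant. Let $\cD^q$ be the space of currents of degree $q$ on $\partial X$, and let $Z^q\subset\cD^q$ be the cocycles; for $q=n-1$ these are the currents of total mass zero. For a finite-dimensional $\Gamma$-module $V$ let $Z^q_\Lambda(V)$ consist of the invariant elements of $Z^q\otimes V$ supported on $\Lambda$.

By \cite[Prop.~6.1]{Ol}, $\cC^q$ is the summand of $\cD^q\otimes F$ with the infinitesimal character of $F$. The projection onto it is a differential operator commuting with $d$. Hence $Z^q_{F,\Lambda}\subset Z^q_\Lambda(F)$, and the smooth or distribution sections of $V(F,\cdot)$ over $B$ compute $H^*(B,F)$. By $\res$ we denote the restriction of an invariant section to $\Omega$, viewed as a section over $B$. A cocycle $c$ of degree $n-1-p$ on $B$ will be called a $p$-cycle. Its class in $H_p(Y,V)$ is denoted by $[c]_Y$.

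We will use the following facts.
\begin{itemize}
\item[(A)] (Gaillard \cite{Ga}; see \cite[Thm.~5.1, Cor.~5.2]{Ol}.) There are equivariant Poisson transforms $P_q:\cD^q\to\Omega^q(X)$. For $q\ne\rho$, $P_q$ is an isomorphism onto the coclosed harmonic forms of moderate growth. For all $q\ge1$ it maps $Z^q$ isomorphically onto the closed and coclosed forms of moderate growth. For $q<\rho$ we have $dP_q\doteq P_{q+1}d$. Put $P:=*P_{n-p}$. If $p=\rho$, then $P\,d*\doteq P_p$.

We tensor these maps with $V$. For every invariant $\mu\in Z^{n-p}\otimes V$ we set $h(\mu):=[P\mu]\in H^p(\Gamma,V)$. This extends the map of the introduction. We also obtain an isomorphism $I:=P_p^{-1}P:Z^{n-p}\to Z^p$.

\item[(B)] (\cite[Props.~7.14, 7.17]{Ol}.) The coclosed harmonic $F$-valued forms on $Y$ which have moderate growth and the generalized infinitesimal character of $F$ compute $H^*(\Gamma,F)$. By (A) this means that $h$ maps ${}^\Gamma Z^{n-p}_F$ onto $H^p(\Gamma,F)$, and that $h(\mu)=0$ if and only if $P\mu=dP_{p-1}\beta$ for some $\beta\in{}^\Gamma\cC^{p-1}$.

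\item[(C)] (\cite[Prop.~4.21, Thm.~6.3]{Ol}.) For $q<\rho$ the map $\res$ from ${}^\Gamma\cC^q$ to the distribution sections of $V(F,q)$ over $B$ is surjective, and its kernel consists of cocycles.

\item[(D)] (Izeki \cite{Iz}; see \cite[Prop.~7.2]{Ol}.) The cohomological dimension of $\Gamma$ is at most $d_\Gamma+1$. By Lefschetz duality $H^p(\bar Y,B;F)=0$ for $d_\Gamma<n-p-1$. In that case $i^*$ is injective in degree $p$ and surjective in degree $p-1$. Dually, every class in $H_p(Y,F)$ comes from a smooth $p$-cycle on $B$.

\item[(E)] (Branching rule.) Consider an irreducible representation of $SO(N)$ whose highest weight has $k$ non-zero entries. All constituents of its restriction to $SO(N-j)$ have at most $k$ non-zero entries, and one of them has $\max(k-j,0)$.
\end{itemize}

\subsection{The unit tangent bundle}

Let $\pi:T^1Y\to Y$ be the unit tangent bundle, $\theta$ its contact form, and $e_\pm:T^1X\to\partial X$ the endpoint maps. We may normalize $P$ so that
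\begin{equation}\label{fibre}
P\mu=\pi_*\big(\theta\wedge(d\theta)^{p-1}\wedge e_+^*\mu\big)\ .
\end{equation}
Indeed, both sides are non-zero Poisson transforms. These are parametrized by $\mathrm{Hom}_{SO(n-1)}(\Lambda^{p-1}\C^{n-1},\Lambda^p\C^n)$, which is one-dimensional for $p<\frac n2$. If we let isometries act on $\cD^{n-p}$, the dual of the $(p-1)$-forms, by push-forward, then $P$ commutes with the full isometry group $\tilde G$ of $X$.

Let $W\subset Y$ be the set of points at distance $>1$ from the convex core. Let $\cN\subset T^1Y$ consist of the vectors over $W$ along which this distance strictly decreases. Since the distance is convex, vectors in $\cN$ have their backward endpoint in $\Omega$, and every vector over $W$ with forward endpoint in $\Lambda$ belongs to $\cN$. The fibres of $\pi:\cN\to W$ are open hemispheres. The backward flow is a homotopy in $W\cup B$ from $\pi|_\cN$ to $e_-:\cN\to B$. We may therefore identify the cohomology of $\cN$, $W$ and $B$.

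The next lemma is a variant of \cite[Prop.~7.5]{Ol}.

\begin{lem}\label{bv}
If $q<\rho$ and $\beta\in Z^q\otimes V$ is invariant, then $i^*[P_q\beta]\doteq[\res\,\beta]$. In particular, for $p<\rho$ and all invariant $\mu\in Z^{n-p}\otimes V$,
\begin{equation}\label{hI}
i^*h(\mu)\doteq[\res\,I\mu]\ .
\end{equation}
\end{lem}
\begin{proof}
Consider the resolution $\cD^0\otimes V\to\dots\to\cD^{q-1}\otimes V\to Z^q\otimes V$ of $V$. Both $e_-^*$ and suitable multiples of the $\pi^*P_j$ are chain maps from it to the $V$-valued currents on $T^1X$, and both extend the identity of $V$. The latter spaces are injective $\Gamma$-modules, because a partition of unity exhibits them as summands of coinduced modules. So the two chain maps are equivariantly homotopic, and $[\pi^*P_q\beta]\doteq[e_-^*\beta]$ on $T^1Y$. Now restrict to $\cN$.
\end{proof}

Let $\mu\in Z^{n-p}_\Lambda(V)$. The closed current $e_-^*\mu$ on $T^1Y$ vanishes on $\cN$. The Gysin sequence gives an exact sequence
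$$0\to H^{n-p}(Y,W;V)\xrightarrow{\pi^*}H^{n-p}(T^1Y,\cN;V)\xrightarrow{\pi_*}H^{1-p}(Y,V)\ .$$
The last map annihilates $[e_-^*\mu]$; for $p=1$ this holds because $\mu$ has mass zero. Hence $[e_-^*\mu]=\pi^*\cl(\mu)$ for a unique class
$$\cl(\mu)\in H^{n-p}(Y,W;V)=H^{n-p}_c(Y,V)\cong H_p(Y,V)\ .$$
If $\mu=dT$ with $T$ invariant, then $[e_-^*\mu]$ is the coboundary of the class of $e_-^*T|_\cN$. Thus
\begin{equation}\label{cl}
\cl(dT)=\pm[\res\,T]_Y\ .
\end{equation}
In particular, $[\res\,T]_Y=0$ if $T$ is an invariant cocycle.

\begin{prop}\label{sym}
For $\mu\in Z^{n-p}_\Lambda(V)$ and $\mu'\in Z^{n-p}_\Lambda(V^*)$ we have
$$\int_Yh(\mu)\wedge\cl(\mu')=\pm\int_Yh(\mu')\wedge\cl(\mu)\ .$$
\end{prop}
\begin{proof}
Put $\kappa=\theta\wedge(d\theta)^{p-1}\wedge e_+^*\mu$. Identify $T^1X$ with $X\times\partial X$ by $(\pi,e_+)$. Then $d\theta$ has bidegree $(1,1)$, so $d\kappa$ has degree $n$ in the second factor and vanishes. Outside a compact set the support of $\kappa$ lies in $\cN$.

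Since $(e_+,e_-)$ is a submersion, $\kappa$ and $e_-^*\mu'$ have transversal wave front sets. Their product is therefore defined, and it has compact support. It represents the cup product: using a properly supported parametrix of the Hodge Laplacian one can smooth $e_-^*\mu'$ within its class, by means of a primitive whose wave front set is no larger and whose support is only slightly larger. Consequently
$$\int_{T^1Y}\theta\wedge(d\theta)^{p-1}\wedge e_+^*\mu\wedge e_-^*\mu'=\pm\int_Y\pi_*\kappa\wedge\cl(\mu')=\pm\int_Yh(\mu)\wedge\cl(\mu')\ .$$
The flip $v\mapsto-v$ interchanges $e_\pm$ and changes the sign of $\theta$. So the left hand side is symmetric in $\mu,\mu'$ up to sign.
\end{proof}

\begin{kor}\label{crit}
Suppose that there is an invariant $T\in\cD^{n-1-p}\otimes V^*$ such that
\begin{equation}\label{cert}
\mathrm{supp}\,dT\subset\Lambda\ ,\qquad h(dT)=0\ ,\qquad[\res\,T]_Y\ne0\ .
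\end{equation}
Then $h:Z^{n-p}_\Lambda(V)\to H^p(\Gamma,V)$ is not surjective. The same is true if $\Gamma$ is viewed as acting on $\R H^{n'}$ for any $n'\ge n$.
\end{kor}
\begin{proof}
By Proposition \ref{sym} and (\ref{cl}) the non-zero class $[\res\,T]_Y$ annihilates the image of $h$. For the second assertion push $T$ forward to $\partial\R H^{n'}$. The inclusion of $Y$ into the larger manifold is a homotopy equivalence, so the third condition in (\ref{cert}) persists. In the coordinates $(\pi,e_+)$ the form $\theta$ is the differential of the Busemann function in the first variable, which is compatible with restriction. By (\ref{fibre}) the new Poisson transform of $dT$ restricts on $Y$ to $\pm$ the old one. So the second condition persists, too.
\end{proof}

If $m_p=0$, then $F$ is a space of traceless tensors. It has a real structure and an invariant symmetric bilinear form, and it extends to $\tilde G$. We then identify $F$ with $F^*$. The wedge product gives a duality $\langle\cdot,\cdot\rangle$ between $V(F,q)$ and $V(F,n-1-q)$. In statements about positivity all sections are real.

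\section{The middle degree}\label{middle}

In this section $p=\rho$ and $m_p=0$. The conformally invariant operator $*$ acts on $\cC^p$. By Hodge theory on the sphere $d*:Z^p_F\to Z^{p+1}_F$ is bijective.

\begin{lem}\label{hodge}
Every class in $H^p(B,F)$ contains exactly one section $\alpha$ of $V(F,p)$ with $d\alpha=d*\alpha=0$.
\end{lem}
\begin{proof}
The Hermitian form $\langle\alpha,*\bar\alpha'\rangle$ on the smooth vectors of $\cC^p$ is non-degenerate and $\tilde G$-invariant. The two eigenspaces of $*$ are orthogonal. Since $m_p=0$, they are irreducible unitary principal series representations \cite[Section 6]{Ol}. On each of them the form is therefore a non-zero real multiple of the invariant $L^2$-product. Reflections interchange the eigenspaces, so the two multiples have the same sign. Thus, up to sign, the form is an $L^2$-product on $V(F,p)$. This is a local statement, and it carries over to $B$.

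By Poincar\'e duality the square integrable coboundaries form a closed subspace of $L^2$. Subtract from a smooth representative its projection to this subspace. The result $\alpha$ satisfies $d\alpha=d*\alpha=0$. Such forms are smooth, and an exact one is orthogonal to itself. This proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}.3]
By (A) we have $P(d*d\beta)\doteq dP_{p-1}\beta$. By (B) every class is of the form $h(d*\alpha)$ with $\alpha\in{}^\Gamma Z^p_F$. Lemma \ref{hodge} and (C) provide $\beta\in{}^\Gamma\cC^{p-1}$ such that $d*(\alpha-d\beta)$ vanishes on $\Omega$. This element of $Z^{p+1}_{F,\Lambda}$ represents the same class. So $h$ is surjective.

By (B) and Lemma \ref{hodge} the kernel of $h$ on $Z^{p+1}_{F,\Lambda}$ consists of the elements $d*d\beta$ with $\beta\in{}^\Gamma\cC^{p-1}$ and $d\,\res\,\beta=0$. Such an element vanishes if and only if $d\beta=0$. By (C) the classes $[\res\,\beta]$ exhaust $H^{p-1}(B,F)$. It remains to show that $d\beta=0$ if and only if $[\res\,\beta]\in i^*H^{p-1}(\bar Y,F)$.

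By (B) and Lemma \ref{bv} the restrictions of the invariant cocycles represent exactly the classes in $i^*H^{p-1}(\bar Y,F)$. This gives one implication. Conversely, let $[\res\,\beta]$ lie in this subspace. Subtract from $\beta$ an invariant cocycle, and then an invariant coboundary provided by (C), so that $\res\,\beta=0$. Now $d\beta=0$ by (C).
\end{proof}

In view of (D) this also proves Assertions 1 and 2 of Theorem \ref{A} for $p=\rho$.

\section{Small limit sets}\label{small}

Throughout this section $m_p=0$. Except in Subsection \ref{nonin} we assume $p<\rho$.

\subsection{Positivity of the scattering matrix}

Let $\sigma$ be the representation of $SO(n-1)$ with highest weight $(m_0+1,\dots,m_{p-1}+1,0,\dots,0)$. It has two extensions to an orthogonal representation of $O(n-1)$; we will fix one in a moment. Write $\partial X=\R^{n-1}\cup\{\infty\}$, and write the derivative of $g\in\tilde G$ as $|g'(x)|k_g(x)$ with $k_g(x)\in O(n-1)$. A section of weight $s$ is a $V_\sigma$-valued function on which $g$ acts by
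$$g^*\phi=|g'|^s\sigma(k_g)^{-1}\phi\circ g\ .$$
Let $\cI_s$ be the dual of the space of smooth sections of weight $s$. It is the principal series representation with parameter $s-\rho$ in \cite{Ol}. The formulas of \cite[Section 6]{Ol} give
$$\cC^{n-1-p}=\cI_p\ ,\qquad\cC^p=\cI_{2\rho-p}\ .$$

The Knapp--Stein operator $J_s:\cI_s\to\cI_{2\rho-s}$ has the symmetric, $\tilde G$-invariant kernel
$$|x-y|^{-2s}\sigma(R_{x-y})\ ,$$
where $R_z$ is the reflection in $z^\perp$. We quote the following from \cite{KS}; see \cite{Ol}, the proof of Lemma 4.6 and the discussion preceding Prop.~4.24.
\begin{itemize}
\item The family $J_s$ is meromorphic, and $J_{2\rho-s}J_s$ is a scalar.
\item At $s=\rho$ it has a simple pole whose residue is a non-zero scalar.
\item For $p<s<\rho$, the complementary series, $J_s$ is invertible.
\item The family $J_s^{-1}$ has at most a simple pole at $s=p$.
\end{itemize}
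The limit of $(\rho-s)J_s$ at $s=\rho$ has the sign of $\mathrm{tr}\,\sigma(R_z)$. We choose the extension of $\sigma$ for which it is positive. For $F=\C$ this is $\Lambda^p\R^{n-1}$, since $\binom{n-2}p>\binom{n-2}{p-1}$.

Put $J=J_p$. The representation $\cI_p$ has a unique irreducible quotient. It occurs with multiplicity one and is the unique irreducible submodule of $\cI_{2\rho-p}$. Hence both $\mathrm{End}_G(\cI_p)$ and $\mathrm{Hom}_G(\cI_p,\cI_{2\rho-p})$ are one-dimensional. We may therefore identify $\langle\cdot,\cdot\rangle$ with the standard duality of these representations. Moreover $J\doteq I\circ d$. With (\ref{hI}) we obtain
\begin{equation}\label{hJ}
\ker J=Z^{n-1-p}_F\ ,\qquad\mathrm{im}\,J=Z^p_F\ ,\qquad i^*h(dT)\doteq[\res\,JT]
\end{equation}
for every $T\in\cI_p$ such that $dT$ is invariant.

We recall from \cite{BO} (see also \cite[Section 3]{Ol}) that for $s>d_\Gamma$ the map $\res$ is a bijection from ${}^\Gamma\cI_s$ onto the distribution sections over $B$. Its inverse $\ext_s$ is given by summation over $\Gamma$. It extends meromorphically to $\C$ with singularities of finite rank. The scattering matrix
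$$S_s:=\res\circ J_s\circ\ext_s$$
is symmetric and is a meromorphic family of operators on smooth sections. Here we use a metric in the conformal class of $B$ to identify the bundles for different $s$.

\begin{prop}\label{pos}
If $d_\Gamma\le p<s<\rho$, then $\langle S_sc,c\rangle\ge0$ for all smooth $c$.
\end{prop}
\begin{proof}
In a conformal chart the kernel of $S_s$ is that of $J_s$ plus the convergent sum over $\Gamma\setminus\{1\}$, which is smooth and holomorphic in $s$. So $(\rho-s)S_s$ is a holomorphic family of pseudodifferential operators of order $2s-2\rho$ near the interval $(p,\rho]$. At $s=\rho$ it is a positive scalar.

For $p<s<\rho$ both $s$ and $2\rho-s$ exceed $d_\Gamma$. Hence $\res\circ J_s^{-1}\circ\ext_{2\rho-s}$ is inverse to $S_s$. Since $J_s^{-1}$ is also a convolution with a homogeneous distribution smooth off the origin, this inverse is a pseudodifferential operator of order $2\rho-2s$. Put $D=(1+\nabla^*\nabla)^{1/2}$. Then
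$$(\rho-s)D^{\rho-s}S_sD^{\rho-s}\ ,\qquad p<s\le\rho\ ,$$
is a norm continuous path of invertible selfadjoint operators on $L^2$. It is positive at $s=\rho$, hence everywhere.
\end{proof}

The proof also applies to the trivial group. Letting $s\to p$ we see that $J\ge0$, and that $S_p\ge0$ if $d_\Gamma<p$.

\subsection{Injectivity and surjectivity}

\begin{prop}\label{inj}
If $d_\Gamma<p$, then $h$ is injective on $Z^{n-p}_{F,\Lambda}$.
\end{prop}
\begin{proof}
Let $\mu=dT_0\in Z^{n-p}_{F,\Lambda}$. By (\ref{hJ}) the section $\alpha=JT_0$ is invariant. It is smooth on $\Omega$, since near a given point of $\Omega$ we can make $T_0$ vanish by subtracting a cocycle.

We first replace $T_0$ by an invariant primitive. The family $\alpha_s=\ext_{2\rho-s}\,\res\,\alpha$ is holomorphic near $s=p$, and $\alpha_p=\alpha$. The residue of $J_s^{-1}$ at $s=p$ annihilates the image of $J$. Therefore
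$$T:=\lim_{s\to p}J_s^{-1}\alpha_s$$
exists. It is invariant and satisfies $JT=\alpha$, so $dT=\mu$. The $p$-cycle $c=\res\,T$ is smooth, since $\res\,J_s^{-1}\alpha_s$ is a meromorphic multiple of $S_{2\rho-s}\res\,\alpha$. We have $T=\ext_pc$ and $S_pc=\res\,\alpha$.

Suppose $h(\mu)=0$. Then $S_pc$ is exact by (\ref{hJ}), so $\langle S_pc,c\rangle=0$. As $S_p\ge0$, this gives $\res\,\alpha=0$. Since $2\rho-p>d_\Gamma$, we get $\alpha=0$, and thus $\mu=0$.
\end{proof}

\begin{prop}\label{sur}
If $d_\Gamma\le p$, then $h$ maps $Z^{n-p}_{F,\Lambda}$ onto $H^p(\Gamma,F)$.
\end{prop}
\begin{proof}
The number of orbit points in a ball of radius $R$ is $O(e^{d_\Gamma R})$ \cite{Su}. So $\ext_s$ has at most a simple pole at $s=p$. Let $E$ be its residue, which is zero if $d_\Gamma<p$. It has finite rank, and its image consists of invariant sections supported on $\Lambda$. The residue $S_{-1}=\res\circ J\circ E$ of $S_s$ is symmetric and has finite rank.

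We claim that $\ker S_{-1}=\ker E$. If $S_{-1}c=0$, then $JEc=0$, because $2\rho-p>d_\Gamma$. So $Ec\in Z^{n-1-p}_{F,\Lambda}$. By \cite[Thm.~1.1.2]{Ol} residues of $\ext$ are mapped to zero in $H^{p+1}(\Gamma,F)$. But $h$ is injective in degree $p+1$, since $d_\Gamma<p+1$. For $p+1<\rho$ this is Proposition \ref{inj}, for $p+1=\rho$ it was shown in Section \ref{middle}, and for $p+1=\frac n2$ it is \cite[Thm.~6.3]{Ol}. Thus $Ec=0$, and the claim follows.

For smooth $c\in\ker E$ the limit $T_c=\lim_{s\to p}\ext_sc$ is invariant and restricts to $c$. Put $S_0c=\res\,JT_c$. By Proposition \ref{pos}, $\langle S_0\cdot,\cdot\rangle$ is a non-negative symmetric form on $\ker E$.

By (D) it suffices to consider a smooth real $p$-cycle $c$ such that $[c]_Y$ annihilates the image of $h$, and to show that $[c]_Y=0$. For every $c'$ we have $dEc'\in Z^{n-p}_{F,\Lambda}$. Hence $\langle S_{-1}c',c\rangle=0$ by (\ref{hJ}), so $c\in\ker S_{-1}=\ker E$. Now $dT_c\in Z^{n-p}_{F,\Lambda}$, and therefore $\langle S_0c,c\rangle=0$. By the Cauchy--Schwarz inequality $S_0c$ annihilates $\ker S_{-1}$. This means that $S_0c=S_{-1}c'$ for some $c'$.

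The invariant section $T=T_c-Ec'$ satisfies $\res\,T=c$ and $\res\,JT=0$. As before $JT=0$, so $dT=0$. Equation (\ref{cl}) gives $[c]_Y=0$.
\end{proof}

This proves Assertions 1 and 2 of Theorem \ref{A}.

\subsection{Failure of injectivity}\label{nonin}

\begin{proof}[Proof of Theorem \ref{A}.4]
We allow $p=\rho$, in which case $\sigma$ denotes the sum of the two representations inducing $\cC^p$. Let $\Gamma$ be a torsion-free cocompact lattice in $G'=SO(1,p+1)_0$. Then $\Lambda=\R^p\cup\{\infty\}$ and $d_\Gamma=p$. For $v\in V_\sigma^{SO(p)}$ the formula
$$T_v(\phi)=\int_{\R^p}\langle\phi(x),v\rangle\,dx$$
defines a $G'$-invariant element of $\cI_p$. The closed form $P(dT_v)$ is $G'$-invariant. Its restriction to $\R H^{p+1}$ is exact among invariant forms, because
$$H^p(\mathfrak{so}(1,p+1),SO(p+1);F)=H^p(S^{p+1})\otimes F^{G'}=0\ .$$
Thus $h(dT_v)=0$. Since $h$ is surjective, it remains to find $v$ with $dT_v\ne0$.

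On $\R^{n-1}$ the operator $d:\cC^{p-1}\to\cC^p$ is non-zero and homogeneous, has constant coefficients, and commutes with rotations. Let $d(\xi)\neq0$ be its symbol at a unit vector $\xi\perp\R^p$. The representation inducing $\cC^{p-1}$ has $p-1$ non-zero entries in its highest weight. By (E) every constituent of the image of $d(\xi)$ under the stabilizer $SO(n-2)$ of $\xi$ has at most $p-1$ such entries. As $p-1\le n-2-p$, this image contains an $SO(p)$-fixed vector $v=d(\xi)w\neq0$. Let $\beta$ be a test section which near $\R^p$ equals $\chi(x')e^{\langle\xi,x\rangle}w$, where $x'$ is the component of $x$ in $\R^p$ and $\int\chi=1$. Then $T_v(d\beta)=|v|^2$. So $dT_v\ne0$.
\end{proof}

\section{The counterexamples}\label{counter}

\subsection{Reduction}

\begin{prop}\label{key}
Let $p<\rho$ and $m_p=0$. If $p=1$, assume $F=\C$. For every $\ve>0$ there is a group $\Gamma$ with $d_\Gamma<p+\ve$ and a section $T\in{}^\Gamma\cC^{n-1-p}$ which satisfies (\ref{cert}). For $p=1$, $\Gamma$ is a Schottky group.
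\end{prop}

\begin{proof}[Proof of Theorem \ref{B}]
By (E) the restriction of $F$ to $SO(1,2p+2)_0$ has a summand $F'$ to which Proposition \ref{key} applies in dimension $2p+2$. Let $\Gamma$ be the resulting group. By Corollary \ref{crit} the map $h$ with coefficients in $F'$ is not surjective, both on $\R H^{2p+2}$ and on $\R H^n$. The first statement and Theorem \ref{A}.2 give $d_\Gamma>p$. The second shows that $h$ is not surjective on $Z^{n-p}_\Lambda(F)$, let alone on its subspace $Z^{n-p}_{F,\Lambda}$.
\end{proof}

The rest of this section proves Proposition \ref{key}. Of the two extensions of $F$ to $\tilde G$ we choose the one for which $\cI_p\subset\cD^{n-1-p}\otimes F$ is $\tilde G$-equivariant. For $F=\C$ it is the trivial one.

\subsection{The limit problem}

Let $\Gamma_0\subset SO(1,p)_0$ be a torsion-free cocompact lattice, acting on $X$. Then $d_{\Gamma_0}=p-1$. We mark objects belonging to $\Gamma_0$, or to a subgroup $\Gamma_1$ of finite index, by the corresponding subscript. Poincar\'e duality and Borel density give $H_p(\Gamma_1,F)\cong F^{SO(1,p)_0}$. This space is non-zero by (E), and the transfer $H_p(\Gamma_0,F)\to H_p(\Gamma_1,F)$ is bijective.

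By (D) we can choose a space $C$ of smooth $p$-cycles on $B_0$ which maps isomorphically onto $H_p(\Gamma_0,F)$. For $c,c'\in C$ put
$$T_c=\ext_pc\ ,\qquad b_c=JT_c\ ,\qquad\tau_0(c,c')=\langle S_pc,c'\rangle\ .$$
The form $\tau_0$ is positive definite. Indeed, $\tau_0(c,c)=0$ implies $b_c=0$, hence $dT_c=0$, hence $c=0$ by (\ref{cl}).

Choose $c_0\in C$, a point of $\Omega_0$ at which $b_{c_0}\ne0$, and a small closed ball $U'$ around this point whose $\Gamma_0$-translates are disjoint. Changing $c$ by a coboundary changes $T_c$ by a convergent sum of coboundaries and does not affect $b_c$. By local exactness we may thus assume that all the measures $T_c$ vanish on $U'$. Choose the coordinates so that $\infty\notin\overline{\Gamma_0U'}$ and so that the interior of $U'$ contains a closed unit cube $U$ centred at our point.

For $g\in\Gamma_0$ the operator $J\circ g$ has the kernel
$$\cJ_g(x,y)=|x-gy|^{-2p}\sigma(R_{x-gy})\,|g'(y)|^p\sigma(k_g(y))\ .$$
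For $g\ne1$ let $w(g)$ be the larger of the $C^1$-norms of $\cJ_g$ and $\cJ_{g^{-1}}$ on $U\times U$, and put $w(1)=0$. Since $d_{\Gamma_0}<p$, the function $w$ is summable.

The kernel $\cJ_1$ is locally integrable, because $2p<n-1$. It defines a compact operator $J_U\ge0$ on $L^2(U,V_\sigma)$. We claim that $J_Ub_{c_0}\neq0$. Otherwise $J\ge0$ would imply $J(1_Ub_{c_0})=0$. So $1_Ub_{c_0}$, regarded as an element of $\cI_p$, would be a cocycle. Pairing it with the exact section $b_{c_0}$ would give $\int_U|b_{c_0}|^2=0$, which is false.

Hence $J_U$ has an eigenvalue $\lambda>0$ whose eigenprojection $\Pi$ defines a non-zero semidefinite form $\omega(c,c')=(\Pi b_c,b_{c'})$ on $C$. Fix $0<y_1<y_2$ such that
\begin{equation}\label{y}
\tau_0-\omega/y_1\ \text{ has a negative eigenvalue}\ ,\qquad\tau_0-\omega/y_2>0\ .
\end{equation}

We will work in a family of translates of $U$ whose mutual interaction is small compared with their density.

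\begin{lem}\label{sparse}
For every $\eta\in(0,1)$ there are a normal subgroup $\Gamma_1\subset\Gamma_0$ of finite index and a non-empty union $A$ of its cosets such that the density $\vartheta=|\Gamma_1\backslash A|/[\Gamma_0:\Gamma_1]$ satisfies
$$\vartheta\le\eta\ ,\qquad\sum_{a'\in A}w(a^{-1}a')\le\eta\vartheta\quad\text{for all }a\in A\ .$$
\end{lem}
\begin{proof}
Choose a finite non-empty set $\Phi\subset\Gamma_0\setminus\{1\}$ with $\sum_{g\notin\Phi}w(g)\le\eta/10$, and put $q=\eta/(4|\Phi|)$. By residual finiteness there is a normal subgroup $\Gamma_1$ of finite index at least $2/q$ which misses $\Phi$ and satisfies $\sum_{g\in\Gamma_1}w(g)\le q\eta/10$.

Select each coset independently with probability $q$, and let $A'$ be the union of the selected cosets. Call $a\in A'$ good if $a\Phi\cap A'=\emptyset$ and
$$\sum_{g\notin\Phi\cup\Gamma_1,\ ag\in A'}w(g)\le4q\eta/10\ .$$
This depends only on the coset of $a$. Given that $a$ is selected, each of the two conditions fails with probability at most $\frac14$. So for some outcome the good cosets have density at least $q/2$. Let $A$ be a union of good cosets with $q/2\le\vartheta\le q$. Then the sum in question is at most $5q\eta/10\le\eta\vartheta$.
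\end{proof}

Consider the families $v=(v_a)_{a\in A}$ in $L^2(U,V_\sigma)$ which depend only on $\Gamma_1a$. We equip them with the scalar product averaged over $\Gamma_1\backslash A$, and we regard $b_c$ as a constant family. Define
$$(Lv)_a(x)=\sum_{a'\in A}\int_U\cJ_{a^{-1}a'}(x,y)\,v_{a'}(y)\,dy$$
and
$$\tau(t)(c,c')=\tau_0(c,c')+\vartheta t\,\big((1-tL)^{-1}b_c,b_{c'}\big)\ .$$

\begin{lem}\label{limit}
If $\eta$ is small enough, there is an interval $[t_1,t_2]\subset(0,\infty)$ on which $1-tL$ is invertible and such that $\tau(t_1)$ has a negative eigenvalue, while $\tau(t_2)>0$.
\end{lem}
\begin{proof}
Let $t^{-1}=\lambda-y\vartheta$ with $y\in[y_1,y_2]$. As $\eta\to0$ we have
$$\vartheta(t^{-1}-J_U)^{-1}=-\Pi/y+O(\eta)\ .$$
By Lemma \ref{sparse} and the Schur test, $\|L-J_U\|\le\eta\vartheta$. A Neumann series shows that $t^{-1}-L$ is invertible and that $\vartheta(t^{-1}-L)^{-1}=-\Pi/y+O(\eta)$. Thus $\tau(t)=\tau_0-\omega/y+O(\eta)$, and (\ref{y}) applies.
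\end{proof}

We now fix $\Gamma_1$, $A$ and $[t_1,t_2]$. All estimates below are uniform for $t\in[t_1,t_2]$.

\subsection{Adding reflections}

Divide $U$ into $N=\ell^{-(n-1)}$ cubes of side length $\ell$ with centres $x_j$. Define $r>0$ by
\begin{equation}\label{scale}
r^{2p}=t\,\ell^{n-1}\ .
\end{equation}
Since $2p<n-1$, we have $r/\ell\to0$ as $\ell\to0$. Let $D_j$ be the closed ball of radius $r$ around $x_j$, and let $\iota_j\in\tilde G$ be the reflection in $\partial D_j$. For small $\ell$ the balls $aD_j$, $a\in A$, are pairwise disjoint.

Let $\tilde\Gamma$ be generated by $\Gamma_1$ and the reflections $a\iota_ja^{-1}$. By Klein's combination theorem $\tilde\Gamma$ is convex cocompact, and it is the free product of $\Gamma_1$ with $N|\Gamma_1\backslash A|$ copies of $\Z/2$. Its domain of discontinuity is the union of the translates of
$$\Omega'=\Omega_0\setminus\bigcup_{a,j}a\,\mathrm{int}D_j\ .$$
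Our group is $\Gamma:=\tilde\Gamma\cap G$. It is torsion-free, and $B$ is the double of $\Gamma_1\backslash\Omega'$. For $p=1$ it is a Schottky group.

\begin{lem}\label{dim}
If $\ell$ is small enough, then $d_\Gamma<p+\ve$.
\end{lem}
\begin{proof}
Let $p<s<\min(\rho,p+\ve)$. We have $|(\iota_jg)'(y)|=r^2|g'(y)|\,|gy-x_j|^{-2}$. Therefore
$$\sup_j\sum_{(g,k)\ne(1,j)}\sup_{D_k}|(\iota_jg)'|^s=O\big(r^{2s}\ell^{-(n-1)}\big)=O\big(r^{2(s-p)}\big)\ ,$$
where $g$ runs over $\Gamma_0$. For small $\ell$ this is less than $\frac12$. Every element of $\tilde\Gamma$ is a reduced word in the reflections $a\iota_ja^{-1}$ followed by an element of $\Gamma_1$. Fix a point $x$ in the interior of $\Omega'$. By the chain rule the words of length $m$ contribute $O(2^{-m})$ to $\sum_{\gamma\in\tilde\Gamma}|\gamma'(x)|^s$. So this series converges.
\end{proof}

We now extend $T_c$ to a $\tilde\Gamma$-invariant section of the form
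\begin{equation}\label{ansatz}
T=T_c+\sum_{a\in A}\sum_ja\,T_{a,j}\ ,
\end{equation}
where $T_{a,j}\in\cI_p$ is supported in the interior of $D_j$ and depends only on $\Gamma_1a$ and $j$. Such a $T$ is $\Gamma_1$-invariant. It is invariant under $a\iota_ja^{-1}$ provided that
\begin{equation}\label{system}
T_{a,j}=\iota_j\Big(T_c+\sum_{(a',k)\ne(a,j)}a^{-1}a'\,T_{a',k}\Big)\ .
\end{equation}
Given a solution, we lift $c'\in C$ to $B_1$ and put
\begin{equation}\label{period}
\begin{split}
\tau_\ell(t)(c,c')&:=\frac{\langle\res\,JT,c'\rangle_{B_1}}{[\Gamma_0:\Gamma_1]}\\
&\phantom{:}=\tau_0(c,c')+\frac1{[\Gamma_0:\Gamma_1]}\sum_{a\in\Gamma_1\backslash A}\sum_j\langle T_{a,j},b_{c'}\rangle\ .
\end{split}
\end{equation}
The second expression is obtained by unfolding the sum over $\Gamma_1$ and using the symmetry of $J$.

\begin{prop}\label{hom}
For small $\ell$ the system (\ref{system}) has a solution depending linearly on $c$, for which the series (\ref{ansatz}) converges in $\cI_p$. The form $\tau_\ell(t)$ is symmetric and continuous in $t$. As $\ell\to0$ it converges to $\tau(t)$.
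\end{prop}
\begin{proof}
Let $r_0$ be half the value of $r$ at $t=t_1$, and let $D_j'$ be the closed ball of radius $r_0$ around $x_j$. Let $\cM_j$ be the dual of $C^1(D'_j,V_\sigma)$ with respect to the norm $\sup|\phi|+r_0\sup|\nabla\phi|$. Let $\cM$ be the space of families $u_{a,j}\in\cM_j$, $a\in\Gamma_1\backslash A$, with the maximum norm. We have contractions
$$\mathbf m:\cM_j\to V_\sigma\ ,\qquad\mathbf e:V_\sigma\to\cM_j\ ,$$
given by evaluation on constants and by $\mathbf ev=v\delta_{x_j}$. They satisfy $\mathbf{me}=1$. Writing $T_{a,j}=r^{2p}u_{a,j}$, we put (\ref{system}) in the form $u=f+\cK u$ with $f_{a,j}=r^{-2p}\iota_jT_c$.

The derivative of $\iota_j$ at $y$ is $r^2|y-x_j|^{-2}R_{y-x_j}$. Hence for $g\in\Gamma_0$
\begin{equation}\label{pull}
(g^*\iota_j^*\phi)(y)=r^{2p}\,\cJ_g(x_j,y)^t\,\phi(\iota_jgy)\ .
\end{equation}
Let $(g,k)\ne(1,j)$ and $y\in D'_k$. Then $|gy-x_j|\ge\ell/2$. So $\iota_jgy$ lies within $2r^2/\ell$ of $x_j$, in particular in $D_j'$, and $|(\iota_jg)'(y)|=O(r^2/\ell^2)$. Put $w_{jk}(1)=|x_j-x_k|^{-2p}$, and $w_{jk}(g)=w(g)$ for $g\ne1$. On $D_k'$ the kernel $\cJ_g(x_j,\cdot)$ is $O(w_{jk}(g))$ and its gradient is $O(w_{jk}(g)/\ell)$. Thus (\ref{pull}) gives, for $u\in\cM_k$,
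$$\big\|\iota_jgu-r^{2p}\,\mathbf e\,\cJ_g(x_j,x_k)\,\mathbf mu\big\|=O\Big(\frac r\ell\,r^{2p}\,w_{jk}(g)\,\|u\|\Big)\ .$$
By (\ref{scale}) the sums $r^{2p}\sum_{(g,k)\ne(1,j)}w_{jk}(g)$ are bounded uniformly in $j$ and $\ell$. It follows that
$$\cK=\mathbf e\,tL_\ell\,\mathbf m+O(r/\ell)\ ,$$
where $L_\ell$ is the matrix with entries $\ell^{n-1}\cJ_{a^{-1}a'}(x_j,x_k)$ and with the terms $(a',k)=(a,j)$ omitted. In the same way (\ref{pull}) gives $f_{a,j}=\mathbf e\,b_c(x_j)+O(r)$.

Identify vectors indexed by $(a,j)$ with functions which are constant on the small cubes. Then $L_\ell$ becomes an integral operator with piecewise constant kernel. The kernel of $L$ is continuous off the diagonal and is $O(|x-y|^{-2p})$ with $2p<n-1$. Therefore $L_\ell\to L$ in the operator norm on $L^\infty$. In particular $L$ is compact on $L^\infty$, so $1-tL$ is invertible there by Lemma \ref{limit}. For small $\ell$ the operators $1-tL_\ell$ have uniformly bounded inverses. Because of
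$$(1-\mathbf e\,tL_\ell\,\mathbf m)^{-1}=1+\mathbf e\,tL_\ell(1-tL_\ell)^{-1}\mathbf m$$
the same is true of $1-\cK$. So there is a unique solution $u\in\cM$. It is bounded as $\ell\to0$, and $\mathbf mu\to(1-tL)^{-1}b_c$ in $L^\infty$. The series (\ref{ansatz}) converges since $d_{\Gamma_0}<p$. Finally,
$$\langle T_{a,j},b_{c'}\rangle=t\ell^{n-1}\big(\langle\mathbf mu_{a,j},b_{c'}(x_j)\rangle+O(r)\big)\ .$$
Summation gives $\tau_\ell(t)\to\tau(t)$.

For fixed $\ell$ the space $\cM$ does not depend on $t$. By (\ref{pull}) the transpose of $\cK$ is strongly continuous in $t$, and $f$ is weak-$*$ continuous. Hence, as $t\to t_0$, every weak-$*$ limit point of the bounded family $u$ solves the equation at $t_0$. By uniqueness $u$ is weak-$*$ continuous in $t$, so $\tau_\ell$ is continuous.

It remains to prove symmetry. Let $T'_{a,j}$ be the solution belonging to $c'$. Apply $J\iota_j$ to its equation (\ref{system}) and pair with $T_{a,j}$. We obtain
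$$\langle T_{a,j},b_{c'}\rangle=\langle T_{a,j},J\iota_jT'_{a,j}\rangle-\sum_{(a',k)\ne(a,j)}\langle T_{a,j},J\,a^{-1}a'\,T'_{a',k}\rangle\ .$$
All pairings on the right involve sections with disjoint supports. Sum over $a\in\Gamma_1\backslash A$ and $j$. Since $J$ is symmetric and $\tilde G$-invariant, both resulting terms are symmetric in $T$ and $T'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $\ell$ so small that Lemma \ref{dim} and Proposition \ref{hom} apply, $\tau_\ell(t_1)$ has a negative eigenvalue, and $\tau_\ell(t_2)>0$. At some intermediate $t$ the lowest eigenvalue of $\tau_\ell(t)$ vanishes. Fix this $t$ and some $0\ne c\in C$ with $\tau_\ell(t)(c,\cdot)=0$. Let $T$ be the corresponding $\tilde\Gamma$-invariant section. We verify (\ref{cert}).

Near $\Omega'$ we have $T=T_c$, hence $dT=0$ there. By invariance $dT$ is supported on the limit set of $\Gamma$.

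The cycle $\res\,T$ on $B$ is the sum of the lift of $c$ to $\Gamma_1\backslash\Omega'$ and its mirror image. Its image in $H_p(\tilde\Gamma,F)$ is twice that of the non-zero class of this lift in $H_p(\Gamma_1,F)$. By the Mayer--Vietoris sequence of the free product, $H_p(\Gamma_1,F)\to H_p(\tilde\Gamma,F)$ is injective. So $[\res\,T]_Y\ne0$.

The closed form $P(dT)$ is $\tilde\Gamma$-invariant and defines a class in $H^p(\tilde\Gamma,F)$. Its restriction to $\Gamma_1$ annihilates the lifts of all $c'\in C$, by (\ref{hJ}) for $\Gamma_1$ and by (\ref{period}). These lifts span $H_p(\Gamma_1,F)$, so the restriction vanishes. Now $H^p(\tilde\Gamma,F)\to H^p(\Gamma_1,F)$ is injective. For $p\ge2$ this follows from the Mayer--Vietoris sequence. For $p=1$ and $F=\C$ it holds because a homomorphism $\tilde\Gamma\to\C$ vanishes on reflections. Thus the class in $H^p(\tilde\Gamma,F)$ is zero, and so is its restriction $h(dT)$ to $\Gamma$.
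\end{proof}

\section{Application to conformal harmonic forms}\label{conf}

\begin{proof}[Proof of Corollary \ref{C}]
Let $n=2\rho+1$ and $F=\C$. Take $\Gamma$ from Theorem \ref{B} with $d_\Gamma<p+1$. We show that $B$ has the required property.

By \cite[Thm.~2.8]{BG} the differential operator $*d^*Q_p$ is conformally invariant on closed $p$-forms. The leading part of $Q_p$ is a non-zero multiple of $(dd^*)^{\rho-p}$. On the sphere, $*d^*Q_p$ is therefore a non-zero $G$-map $Z^p\to Z^{n-p}$. Since $Z^p$ is irreducible, $*d^*Q_p\doteq I^{-1}$.

Let $\alpha_B$ be a conformal harmonic $p$-form on $B$, and put $\alpha=\ext_{2\rho-p}\alpha_B$. The current $d\alpha$ is invariant and supported on $\Lambda$. It belongs to a principal series representation with parameter $s=2\rho-p-1\ge p+1>d_\Gamma$, on whose invariants $\res$ is injective \cite[Cor.~3.5]{Ol}. So $d\alpha=0$. By conformal invariance $I^{-1}\alpha$ vanishes on $\Omega$, so it lies in $Z^{n-p}_{\C,\Lambda}$. Equation (\ref{hI}) now gives $[\alpha_B]\in i^*h(Z^{n-p}_{\C,\Lambda})$. Since $h$ is not surjective and $i^*$ is injective by (D), this is a proper subspace of $H^p(B,\C)$.
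\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} E.~Aubry and C.~Guillarmou. Conformal harmonic forms, Branson--Gover operators and Dirichlet problem at infinity. \emph{J. Eur. Math. Soc.} 13 (2011), 911--957.
\bibitem{BG} T.~Branson and A.~R.~Gover. Conformally invariant operators, differential forms, cohomology and a generalisation of $Q$-curvature. \emph{Comm. Partial Differential Equations} 30 (2005), 1611--1669.
\bibitem{BO} U.~Bunke and M.~Olbrich. The spectrum of Kleinian manifolds. \emph{J. Funct. Anal.} 172 (2000), 76--164.
\bibitem{CDDP} M.~Ceki\'c, B.~Delarue, S.~Dyatlov and G.~P.~Paternain. The Ruelle zeta function at zero for nearly hyperbolic 3-manifolds. arXiv:2009.08558.
\bibitem{CKL} W.-C.~Chen, W.-T.~Kao and C.-K.~Lien. Generic strong regularity and the Branson--Gover conjecture. arXiv:2611.30498.
\bibitem{CM} D.~Cioranescu and F.~Murat. Un terme \'etrange venu d'ailleurs. In \emph{Nonlinear partial differential equations and their applications, Coll\`ege de France Seminar II}, Pitman, 1982.
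\bibitem{Ga} P.-Y.~Gaillard. Transformation de Poisson de formes diff\'erentielles. Le cas de l'espace hyperbolique. \emph{Comment. Math. Helv.} 61 (1986), 581--616.
\bibitem{GQ} C.~Guillarmou and J.~Qing. Spectral characterization of Poincar\'e--Einstein manifolds with infinity of positive Yamabe type. \emph{Int. Math. Res. Not.} (2010), 1720--1740.
\bibitem{Iz} H.~Izeki. Limit sets of Kleinian groups and conformally flat Riemannian manifolds. \emph{Invent. Math.} 122 (1995), 603--625.
\bibitem{KS} A.~W.~Knapp and E.~M.~Stein. Intertwining operators for semisimple groups. \emph{Ann. of Math.} 93 (1971), 489--578.
\bibitem{Lo} J.~Lott. Invariant currents on limit sets. \emph{Comment. Math. Helv.} 75 (2000), 319--350.
\bibitem{MP} R.~Mazzeo and R.~S.~Phillips. Hodge theory on hyperbolic manifolds. \emph{Duke Math. J.} 60 (1990), 509--559.
\bibitem{Ol} M.~Olbrich. Cohomology of convex cocompact groups and invariant distributions on limit sets. arXiv:math/0207301.
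\bibitem{Pa} S.~J.~Patterson. Conjectures on Kleinian groups. Talk at Warwick, 1993, as reported in \cite{Ol}.
\bibitem{RT} J.~Rauch and M.~Taylor. Potential and scattering theory on wildly perturbed domains. \emph{J. Funct. Anal.} 18 (1975), 27--59.
\bibitem{Su} D.~Sullivan. The density at infinity of a discrete group of hyperbolic motions. \emph{Publ. Math. IH\'ES} 50 (1979), 171--202.
\end{thebibliography}

\end{document}
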